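# The higher-order Cheeger inequality for nonlinear spectra: the optimal loss is log k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $k$-way Cheeger constant $h_k$ and the $k$-th min–max eigenvalue of the $p$-Laplacian satisfy $h_k\le 60\,p\,(1+\ln k)\,\lambda_{k,p}^{1/p}$ on every metric measure space, for all $k$ and all $p\ge1$. No curvature, dimension or compactness assumption is needed. For graphs we prove $\lambda_{k,1}\le h_k\le 120(1+\ln k)\lambda_{k,1}$. This settles a conjecture of D. Zhang, with $\ln k$ in place of the conjectured $k^2$. We also show that the order $\ln k$ is optimal in both statements, in contrast with the order $\sqrt{\ln k}$ of the linear theory.

## 1. Introduction

Franceschi, Pinamonti, Saracco and Stefani [FPSS] showed that the identity $h_1=\lambda_{1,1}$ and Cheeger's inequality $h_1\le p\lambda_{1,p}^{1/p}$ need almost no structure on the underlying space. We ask the same question for the whole variational spectrum.

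### 1.1. Setting

Let $(X,\mathscr A,\mathfrak m)$ be a $\sigma$-finite measure space, let $\Omega\in\mathscr A$, and let $1\le p<\infty$. Each setting below has a space $\mathcal F$ of test functions, an energy $\mathcal E_p$ on $\mathcal F$, and a perimeter $P$. We write $\overline{\mathcal E}_p$ for the lower semicontinuous relaxation of $\mathcal E_p$ in $L^p(\mathfrak m)$.

**(M) Metric measure spaces.** Here $X$ is a metric space, $\mathfrak m$ is a Borel measure finite on bounded sets, and $\Omega$ is open. The space $\mathcal F$ consists of the Lipschitz functions with bounded support contained in $\Omega$, and
$$\mathcal E_p(u)=\int(\operatorname{lip}u)^p\,d\mathfrak m,\qquad \operatorname{lip}u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)} .$$
The perimeter is $P(A)=\overline{\mathcal E}_1(1_A)$, with the relaxation formed for $\Omega=X$. This covers Euclidean domains and weighted Riemannian and reversible Finsler manifolds.

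**(G) Graphs and nonlocal energies.** Here $J$ is a symmetric measure on $X\times X$, and
$$\mathcal E_p(u)=\tfrac12\iint|u(x)-u(y)|^p\,dJ,\qquad P(A)=J(A\times A^c).$$
The space $\mathcal F$ consists of the bounded functions of finite energy that vanish outside a finite-measure subset of $\Omega$. We call the setting *normalized* if $J(\,\cdot\times X)\le\mathfrak m$. An example is a finite graph with the degree measure.

**(P) Abstract perimeters, as in [FPSS].** Here $p=1$ and $\mathfrak m(\Omega)<\infty$. The functional $P:\mathscr A\to[0,\infty]$ is submodular and $L^1$-lower semicontinuous, with $P(\emptyset)=0$ and $P(A)=P(A^c)$. The energy is $\mathcal E_1(u)=\int_{\mathbb R}P(\{u>t\})\,dt$. The space $\mathcal F$ consists of the bounded functions of finite energy that vanish outside $\Omega$.

A nonempty compact symmetric set $K$ has *genus at least $k$* if every odd continuous map $K\to\mathbb R^{k-1}$ has a zero. By the Borsuk–Ulam theorem, odd continuous images of $S^{k-1}$ have this property. Define
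$$h_k=\inf\Big\{\max_i \frac{P(A_i)}{\mathfrak m(A_i)}:\ A_1,\dots,A_k\subset\Omega\text{ disjoint},\ 0<\mathfrak m(A_i)<\infty\Big\},$$
$$\Lambda_{k,p}=\inf\Big\{\max_i\mathcal E_p(f_i):\ f_1,\dots,f_k\in\mathcal F,\ f_i\ge0,\ \|f_i\|_p=1,\ f_if_j=0\text{ for }i\ne j\Big\},$$
$$\lambda_{k,p}=\inf\Big\{\sup_K\overline{\mathcal E}_p:\ K\subset\{\|u\|_p=1\}\text{ compact in }L^p,\text{ symmetric, of genus}\ge k\Big\}.$$
These are the $k$-way Cheeger constant, the spectral minimal partition energy, and the Krasnoselskii eigenvalue (cf. [AHP]). The other standard min–max eigenvalues (Yang index, Drábek–Robinson) are at least $\lambda_{k,p}$. So our lower bounds on $\lambda_{k,p}$ apply to them as well.

### 1.2. Previously known results

**The linear case.** For normalized graphs, Lee, Oveis Gharan and Trevisan [LOT] proved $h_k\le Ck^2\sqrt{\lambda_{k,2}}$. Miclo [M] carried such inequalities over to reversible Markov operators and Riemannian manifolds. After polylogarithmic bounds by Y. Li and by Lau, Li [Li] recently proved the sharp graph inequality $h_k\le C\sqrt{\lambda_{k,2}\ln(k+1)}$. These proofs use the linear space spanned by the first $k$ eigenfunctions, which has no nonlinear counterpart.

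**Nonlinear spectra of graphs.** Tudisco and Hein [TH] bounded $\lambda_{k,p}$ below in terms of $h_m$, where $m$ is the number of nodal domains of an eigenfunction. They asked for a nonlinear version of [LOT]. Li and Milenkovic [LM] extended the nodal bound to submodular hypergraphs.

By comparison with $p=2$, Zhang [Z] proved for normalized graphs that
$$h_k\le C_pk^2\lambda_{k,p}^{1/p}\quad(p\ge2),\qquad h_k\le Ck^2\lambda_{k,p}^{1/2}\quad(1\le p\le2).$$
By [Li], one can now replace $k^2$ by $\sqrt{\ln(k+1)}$. For $p<2$, however, the power of $\lambda_{k,p}$ is the wrong one. Zhang [Z, §1] conjectured that $h_k\le Ck^2\hat h_k$, where $\hat h_k\ge\lambda_{k,1}$ is the Yang-index eigenvalue of the 1-Laplacian. On forests, $h_k=\lambda_{k,1}$ [DPT, MZ]. To my knowledge, no bound $h_k\le C(k)\lambda_{k,1}$ was known for general graphs and general $k$.

**Domains.** For bounded Lipschitz $\Omega\subset\mathbb R^n$, Parini [Pa] proved $\limsup_{p\to1}\lambda_{k,p}\le h_k$, with convergence to $h_2$ when $k=2$; see also [BP]. Liu [Liu] obtained a bound $h_k^p\le C\lambda_{k,p}$ under restrictions on the domain.

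### 1.3. New results

Throughout, $L=1+\ln k$.

**Theorem 1.** *Let $k\ge1$ and $1\le p<\infty$.*

*(a) In setting (M),*
$$h_k\le 60L\,\lambda_{k,1}\le 60pL\,\lambda_{k,p}^{1/p},\qquad \lambda_{k,p}\le\Lambda_{k,p}\le(60pL)^p\lambda_{k,p}.$$

*(b) In setting (G),*
$$\lambda_{k,1}\le h_k\le120L\,\lambda_{k,1},\qquad 2^{1-p}\lambda_{k,p}\le\Lambda_{k,p}\le2(60pL)^p\lambda_{k,p}.$$
*In the normalized case, also $h_k\le120pL\,\lambda_{k,p}^{1/p}$.*

*(c) In setting (P), $\lambda_{k,1}\le h_k\le60kL\,\lambda_{k,1}$.*

Part (b) proves Zhang's conjecture. Part (c) shows that the conjectured bound holds even for abstract submodular perimeters. Part (a) supplies the converse to Parini's inequality, with a constant independent of the domain and the dimension: $\liminf_{p\to1}\lambda_{k,p}\ge h_k/(60L)$.

**Theorem 2.** *There are absolute constants $c,C>0$ such that for every $k\ge2$ the following hold, with $\Omega=X$.*

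*(a) Some complete metric probability space has $h_k\ge c\ln k$ and, for all $p\ge1$,*
$$\lambda_{k,p}^{1/p}\le C,\qquad \Lambda_{k,p}^{1/p}\ge (c/p)\ln k .$$

*(b) Some finite connected simple graph, with the degree measure, has $h_k\ge c\,(\ln k)\,\lambda_{k,1}$.*

*(c) Some space of type (P) has $h_k=k$ and $\lambda_{k,1}\le2$.*

Thus the dependence on $k$ is optimal in (M) for every $p$, and in (G) for $p=1$. In (P) it is optimal up to the factor $L$. In particular, Li's $\sqrt{\ln k}$ bound fails for the graph 1-Laplacian, and it fails for $p=2$ on general metric measure spaces. The test families in Theorem 2 are odd images of $S^{k-1}$, so the theorem also holds for the other min–max eigenvalues.

**Method.** For Theorem 1, we measure the surplus of mass over energy that a set can carry. We then maximize the sum of a power, slightly below one, of these surpluses over disjoint families. For $p=1$ the surplus comes from the prescribed curvature functional of [FPSS, §4], which also appears as "cut improvement" in [Li]. Local improvement of a family of sets is used in [OT]. Bisecting several sets at once by the Borsuk–Ulam theorem is familiar from work of Gromov and Guth on widths [Gu].

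For Theorem 2, we construct a Gaussian field on $S^{k-1}$ that behaves like a branching random walk, and we prove an $L^1$ logarithmic Sobolev inequality for it.

## 2. An abstract partition theorem

Fix $k$ and $p$. Let $\mathcal F$ be a vector lattice of bounded measurable functions, each vanishing outside a set of finite measure. Assume $f\wedge1\in\mathcal F$ whenever $f\in\mathcal F$. Let $\mathcal E:\mathcal F\to[0,\infty)$ be such that $\mathcal E^{1/p}$ is a seminorm. Define $\Lambda_k$ and $\lambda_k$ as in §1.1.

For a compact interval $I$, put $T_I(s)=\int_0^s1_I$. For nonnegative $f,\psi\in\mathcal F$, put
$$f'=f\wedge(\psi-1)^+,\qquad f''=f\wedge(1-\psi)^+=(f+\psi)\wedge1-\psi\wedge1 .$$
The functions $f'$, $f''$ and $T_Iu$ (for $u\in\mathcal F$) belong to $\mathcal F$. We assume the following, for some $\kappa\ge1$.

**(T) Truncation.** For $u\in\mathcal F$ and finitely many disjoint compact intervals $I_j$, we have $\sum_j\mathcal E(T_{I_j}u)\le\mathcal E(u)$.

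**(S) Splitting.** Let $m<k$. Let $f_1,\dots,f_m,\psi\in\mathcal F$ satisfy $0\le f_i\le1$, $f_if_j=0$ for $i\neq j$, $0\le\psi\le2$, and $\mathfrak m(\psi=1)=0$. Then
$$\sum_i\big(\mathcal E(f_i')+\mathcal E(f_i'')\big)\le\sum_i\mathcal E(f_i)+\kappa\,\mathcal E(\psi).$$

**Theorem 3.** *Under (T) and (S), $\Lambda_k\le\kappa(60pL)^p\lambda_k$.*

The proof uses two lemmas.

**Lemma 4.** *Let $\lambda>\lambda_k$. Some finite-dimensional subspace of $\mathcal F$ contains a compact symmetric set $K$ of genus at least $k$ on which $\|u\|_p=1$ and $\mathcal E(u)\le\lambda$.*

*Proof.* Choose a set $K_0$, admissible in the definition of $\lambda_k$, on which $\overline{\mathcal E}<\lambda'<\lambda$. Cover it by finitely many open $L^p$-balls of radius $\varepsilon$, with centres $g_j\in\mathcal F$ satisfying $\mathcal E(g_j)<\lambda'$. Let $(\alpha_j)$ be a subordinate partition of unity on $K_0$.

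The map $\Pi u=\frac12\sum_j(\alpha_j(u)-\alpha_j(-u))g_j$ is odd and continuous. It satisfies $\|\Pi u-u\|_p\le\varepsilon$ and $\mathcal E(\Pi u)\le\lambda'$. For small $\varepsilon$, take $K=\{\Pi u/\|\Pi u\|_p:u\in K_0\}$. ∎

**Lemma 5.** *Let $\beta\ge0$ be a bounded monotone function on the measurable subsets of a set $X_0$, with $\beta(\emptyset)=0$. Suppose that no $k$ disjoint sets all have $\beta>0$. Then for each $\varepsilon>0$ there are disjoint sets $A_1,\dots,A_m$, with $0\le m<k$, having the following property. For every measurable $S\subset X_0$, the numbers*
$$a_i=\beta(A_i\cap S),\qquad c_i=\beta(A_i\setminus S),\qquad r_i=(\beta(A_i)-a_i-c_i)^+$$
*satisfy*
$$\min(a_i,c_i)\le Lr_i+\varepsilon, \tag{1}$$
$$\beta(S)\le e\sum_i(a_i+r_i)+\varepsilon. \tag{2}$$

*Proof.* Put $q=1+1/L$ and $\theta=1/q$. The supremum of $\sum_i\beta(A_i)^\theta$ over finite disjoint families is finite. Choose a family within $\delta$ of this supremum, and discard its members with $\beta=0$. Then $m<k$. Write $b_i=\beta(A_i)$.

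*Splitting one set.* Replacing $A_i$ by $A_i\cap S$ and $A_i\setminus S$ shows that $a_i^\theta+c_i^\theta\le b_i^\theta+\delta$. The function $x\mapsto(1+x^\theta)^q$ is concave, so it is at least $1+(2^q-1)x$ on $[0,1]$. Since $2^q-2\ge1/L$, we obtain
$$a_i+c_i+\tfrac1L\min(a_i,c_i)\le(a_i^\theta+c_i^\theta)^q\le(b_i^\theta+\delta)^q .$$
As $\beta$ is bounded, the right side is at most $b_i+\varepsilon/L$ if $\delta$ is small. This gives (1).

*Inserting $S$.* Comparison with the family $S,A_1\setminus S,\dots,A_m\setminus S$ shows that
$$\beta(S)^\theta\le\sum_i(b_i^\theta-c_i^\theta)+\delta\le\sum_i(a_i+r_i)^\theta+\delta .$$
There are at most $k$ terms on the right. By Hölder's inequality,
$$\beta(S)\le k^{1/L}\Big(\sum_i(a_i+r_i)+\delta^q\Big).$$
Since $k^{1/L}\le e$, this gives (2) if $\delta$ is small. ∎

*Proof of Theorem 3.* We may assume $\lambda_k<\infty$ and $\Lambda_k>0$. Fix $\lambda>\lambda_k$ and $0<\Lambda<\Lambda_k$, and take $K$ from Lemma 4. All functions in $K$ vanish outside one set $X_0$ of finite measure and are bounded in absolute value by one constant $R$.

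For $A\subset X_0$ define the *surplus*
$$\beta(A)=\sup\{\Lambda\|f\|_p^p-\mathcal E(f):\ f\in\mathcal F,\ 0\le f\le1_A\}.$$
Because $\Lambda<\Lambda_k$, Lemma 5 applies. Fix $\varepsilon>0$ and take the resulting sets $A_1,\dots,A_m$.

**Step 1: a balanced function.** For $u\in K$, put
$$S_t=\{u>t\}\quad(t>0),\qquad S_t=\{u<t\}\quad(t<0).$$
Let $a_i(t),c_i(t),r_i(t)$ be the numbers of Lemma 5 for $S=S_t$. They are measurable in $t$, since $a_i$ and $c_i$ are monotone on each half-line. Let $d\nu=p|t|^{p-1}dt$ on $[-R,R]$, and set
$$\ell_i(u)=\int_{t>0}a_i\,d\nu-\int_{t<0}a_i\,d\nu .$$
Each $\ell_i$ is odd. It is also continuous on $K$. Indeed, by monotonicity of $\beta$, the map $g\mapsto\int_0^\infty\beta(A_i\cap\{g>s\})\,ds$ is Lipschitz for the uniform norm, and we apply it to $g=(u^\pm)^p$.

Since $m<k$, some $u\in K$ has $\ell_i(u)=0$ for all $i$. Fix this $u$.

Fix $i$. If $\beta(A_i\cap\{u>0\})\le\beta(A_i\cap\{u<0\})$, monotonicity gives $a_i(t)\le c_i(t)$ for all $t>0$. Otherwise it gives $a_i(t)\le c_i(t)$ for all $t<0$. The two half-lines contribute equally to $\int a_i\,d\nu$. So in either case (1) yields
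$$\int a_i\,d\nu\le2L\int r_i\,d\nu+O(\varepsilon).$$
Here and below, the implied constants depend only on $k,p,R$. By (2),
$$\int\beta(S_t)\,d\nu\le e(1+2L)\int\sum_ir_i\,d\nu+O(\varepsilon).$$
Put
$$D(t)=\max\Big\{\sum_ir_i(t),\ \Lambda\mathfrak m(S_t)-\beta(S_t)\Big\}.$$
We have $\int\mathfrak m(S_t)\,d\nu=\|u\|_p^p=1$ and $1+e(1+2L)\le10L$. Therefore
$$\Lambda\le10L\int D\,d\nu+O(\varepsilon). \tag{3}$$

**Step 2: the cost of one cut.** Let $\eta=1/(60pL)$. Let $I_t$ be the compact interval with endpoints $(1\pm\eta)t$, and put
$$Z_t=\{u\in I_t\},\qquad \psi_t=\frac{T_{I_t}u}{\eta t}.$$
Then $0\le\psi_t\le2$, $\{\psi_t>1\}=S_t$, and $|\psi_t-1|=1$ outside $Z_t$. The set $\{\psi_t=1\}=\{u=t\}$ is null for all but countably many $t\ne0$. For such $t$ we claim that
$$D(t)\le\Lambda\mathfrak m(Z_t)+\kappa\,\mathcal E(\psi_t). \tag{4}$$

Let $f_i$ be any competitor for $\beta(A_i)$, and split it using $\psi_t$. Then $f_i'$ is a competitor for $\beta(A_i\cap S_t)$, and $f_i''$ is a competitor for $\beta(A_i\setminus S_t)$. Moreover,
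$$f_i^p-(f_i')^p-(f_i'')^p\le1_{A_i\cap Z_t}.$$
Sum over the indices with $r_i(t)>0$, apply (S), and take suprema over the $f_i$. This bounds $\sum_ir_i(t)$ by the right side of (4).

Next, $(\psi_t-1)^+=T_{[1,2]}\psi_t$ is a competitor for $\beta(S_t)$. It equals $1$ on $S_t\setminus Z_t$, and its energy is at most $\mathcal E(\psi_t)$ by (T). This bounds the second term in $D(t)$ and proves (4).

**Step 3: integration.** By Fubini's theorem,
$$\int\mathfrak m(Z_t)\,d\nu\le(1-\eta)^{-p}-(1+\eta)^{-p}\le3p\eta .$$
Let $g(t)=|t|^p\big(D(t)-\Lambda\mathfrak m(Z_t)\big)^+$ for $0<|t|\le R$, and let $g=0$ elsewhere. By (4), $g(t)\le\kappa\eta^{-p}\mathcal E(T_{I_t}u)$ for almost every $t$.

Put $\omega=e^{3\eta}$. For each $s>0$ the intervals $I_{\pm s\omega^j}$, $j\in\mathbb Z$, are disjoint. Hence (T) gives
$$\sum_{j,\pm}g(\pm s\omega^j)\le\kappa\eta^{-p}\lambda\quad\text{for almost every }s.$$
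Integrating against $ds/s$ over $[1,\omega]$, we get $\int g\,dt/|t|\le3\eta\,\kappa\eta^{-p}\lambda$. Altogether,
$$\int D\,d\nu\le3p\eta\,(\Lambda+\kappa\eta^{-p}\lambda).$$
Since $30pL\eta=\frac12$, inequality (3) becomes
$$\Lambda\le\tfrac12(\Lambda+\kappa\eta^{-p}\lambda)+O(\varepsilon).$$
Let $\varepsilon\to0$, and then let $\Lambda\uparrow\Lambda_k$ and $\lambda\downarrow\lambda_k$. ∎

## 3. Proof of Theorem 1

**Setting (M): the axioms hold with $\kappa=1$.** Axiom (T) follows from $\operatorname{lip}(T_Iu)\le1_{\{u\in I\}}\operatorname{lip}u$.

For (S), fix $x$ with $\psi(x)\ne1$. For each $i$, one of $f_i',f_i''$ vanishes near $x$. Call the other one $g_i$. If $f_i(x)=0$, then $0\le g_i\le f_i$ gives $\operatorname{lip}g_i(x)\le\operatorname{lip}f_i(x)$. At most one index has $f_i(x)>0$, and for that index $\operatorname{lip}g_i(x)\le\max\{\operatorname{lip}f_i(x),\operatorname{lip}\psi(x)\}$. Take $p$-th powers, sum, and integrate.

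**Setting (G): the axioms hold with $\kappa=2$.** Fix $(x,y)$ and write $\delta f=|f(x)-f(y)|$. Axiom (T) follows from $\sum_j\delta(T_{I_j}u)\le\delta u$.

For (S), let $g_i$ be the median of $-f_i$, $\psi-1$ and $f_i$. Then $f_i'=g_i^+$ and $f_i''=g_i^-$, so
$$(\delta f_i')^p+(\delta f_i'')^p\le(\delta g_i)^p\le(\delta f_i)^p+(\delta\psi)^p .$$
The left side vanishes unless $f_i(x)>0$ or $f_i(y)>0$. That happens for at most two indices.

**Setting (P): the axioms hold with $\kappa=k$.** By [FPSS, §2.2], $\mathcal E_1$ is convex, positively homogeneous and lower semicontinuous. It is even because $P(A)=P(A^c)$. Submodularity makes $\mathcal F$ a lattice. Axiom (T) holds because $\mathcal E_1(T_Iu)=\int_IP(\{u>t\})\,dt$.

For (S), let $0<t<1$ and put
$$F=\{f>t\},\qquad S=\{\psi>1+t\},\qquad S'=\{\psi\ge1-t\}.$$
Then $\{f'>t\}=F\cap S$ and $\{f''>t\}=(F\cup S)\setminus S'$. Submodularity and symmetry give
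$$P(F\cap S)+P((F\cup S)\setminus S')\le P(F\cap S)+P(F\cup S)+P(S')\le P(F)+P(S)+P(S').$$
Integrating in $t$ yields $\mathcal E_1(f')+\mathcal E_1(f'')\le\mathcal E_1(f)+\mathcal E_1(\psi)$. Now sum over the $f_i$.

**Conclusion.** Theorem 3 now gives the upper bounds on $\Lambda_{k,p}$. The remaining inequalities follow from three standard facts.

First, $h_k\le\Lambda_{k,1}$. Indeed, for $f\ge0$ we have the coarea inequality $\int_0^\infty P(\{f>t\})\,dt\le\mathcal E_1(f)$. So some superlevel set of $f$ has positive measure and Cheeger ratio at most $\mathcal E_1(f)/\|f\|_1$. In (M), the coarea inequality follows from $\varepsilon^{-1}T_{[t,t+\varepsilon]}f\to1_{\{f>t\}}$ and Fatou's lemma.

Second, in (M) and in the normalized case of (G), Hölder's inequality gives
$$\mathcal E_1(|u|^{p-1}u)\le p\,\|u\|_p^{p-1}\,\mathcal E_p(u)^{1/p}. \tag{5}$$
Applying the odd map $u\mapsto|u|^{p-1}u$ to the set in Lemma 4 shows that $\lambda_{k,1}\le p\lambda_{k,p}^{1/p}$.

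Third, disjointly supported functions satisfy $\mathcal E_p(\sum c_if_i)\le\sum|c_i|^p\mathcal E_p(f_i)$ in (M) and (P). In (G) the same holds with an extra factor $2^{p-1}$. Testing $\lambda_{k,p}$ with the unit sphere of their span gives the lower bounds on $\Lambda_{k,p}$. Taking the $f_i$ to be indicators gives $\lambda_{k,1}\le h_k$ in (G) and (P). ∎

## 4. The logarithm is necessary

In Gaussian space, a half-space of measure $1/k$ has Cheeger ratio of order $\sqrt{\ln k}$. We enlarge the perimeter so that every set of measure at most $1/k$ has ratio at least $c\ln k$. At the same time, a nonlinear $(k-1)$-sphere of linear functions keeps bounded energy.

### 4.1. The space

Fix $k\ge2$ and an integer $M\ge16$ so large that $B:=M^{1/4}$ satisfies $B-1\ge\exp((\ln k)^2)$.

For $j=1,\dots,M$ we choose disjoint finite index sets $E_j$. For each $\alpha\in E_j$ we choose a point $y_\alpha\in S^{k-1}$ and a continuous function $\varphi_\alpha\ge0$ on $S^{k-1}$. With orthonormal vectors $\mathbf e_\alpha$, we put
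$$G_0=0,\qquad G_j(y)=G_{j-1}(y)+M^{-1/2}\sum_{\alpha\in E_j}\varphi_\alpha(y)\,\mathbf e_\alpha .$$

The choices are inductive. Given the levels below $j$, set
$$N_j=\sum_{l<j}|E_l|,\qquad \eta_j=\frac1{M\sqrt{M+N_j}}.$$
By uniform continuity, choose $r_j\in(0,1)$ such that
$$|y-y'|<r_j\ \Longrightarrow\ |G_l(y)-G_l(y')|\le\eta_j\quad\text{for all }l<j. \tag{6}$$
Let $(y_\alpha)_{\alpha\in E_j}$ be a maximal family with mutual distances at least $r_j$. Let $\varphi_\alpha(y)$ be $(r_j-|y-y_\alpha|)^+$, normalized so that $\sum_{\alpha\in E_j}\varphi_\alpha(y)^2=1$. Then $\varphi_\alpha(y_\alpha)=1$ and $|G_j(y)|^2=j/M$.

Let $E=\bigcup_jE_j$, and let $\gamma$ be the standard Gaussian measure on $X=\mathbb R^E$. For $\alpha\in E_j$, put
$$a_\alpha^-=G_{j-1}(y_\alpha),\qquad a_\alpha=G_j(y_\alpha)=a_\alpha^-+M^{-1/2}\mathbf e_\alpha .$$
By triangularity the $a_\alpha$ form a basis, so $\xi_\alpha=\langle x,a_\alpha\rangle$ are linear coordinates on $X$. Write $\partial_\alpha=\partial/\partial\xi_\alpha$. The Euclidean gradient is then $\nabla f=\sum_\alpha(\partial_\alpha f)\,a_\alpha$.

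Let $x_{<j}$ be the orthogonal projection of $x$ onto the levels below $j$. Define
$$m_j(y,x)=\max_{l\le j}|\langle x,G_l(y)\rangle|,\qquad Z(x)=\sum_j\eta_j|x_{<j}|,$$
$$\rho_\alpha(x)=1+m_j(y_\alpha,x)+Z(x)\qquad(\alpha\in E_j).$$
Under $\gamma$, the sequence $\langle x,G_l(y)\rangle$ is a martingale in $l$ with variance at most $1$. Doob's inequality gives $\int m_j\,d\gamma\le2$. Also $\int Z\,d\gamma\le\sum_j\eta_j\sqrt{N_j}\le1$. Thus
$$\rho_\alpha-1\text{ is a 2-Lipschitz seminorm},\qquad\int\rho_\alpha\,d\gamma\le4. \tag{7}$$

Give $X$ the length distance of the continuous Finsler norm $\|z\|_x=\max_\alpha|\langle z,a_\alpha\rangle|/\rho_\alpha(x)$. Since $1\le\rho_\alpha\le1+2|x|$, this distance is proper and locally equivalent to the Euclidean one. For locally Lipschitz $f$, almost everywhere,
$$\operatorname{lip}f=\sum_\alpha\rho_\alpha|\partial_\alpha f|\ \ge\ |\nabla f| .$$
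Put $V(f)=\int\operatorname{lip}f\,d\gamma$. From now on, "Lipschitz" refers to the Euclidean metric. By a cutoff argument, all such functions may be used in the relaxations that define $\overline{\mathcal E}_p$ and $P$.

### 4.2. A truncation lemma

Let $\chi(w,R)=R^2/(R^2+w^2)$. Below, $v_\alpha$ and $b_\alpha$ denote coordinates in the orthonormal basis $(\mathbf e_\alpha)$.

**Lemma 6.** *Let $x,v\in\mathbb R^E$ with $|v|^2\le M$, and let $\sigma\ge1$. Define $b\in\mathbb R^E$ by*
$$b_\alpha=v_\alpha\,\chi\big(\langle v,a_\alpha^-\rangle,\ \sigma(1+m_{j-1}(y_\alpha,x))\big)\qquad(\alpha\in E_j).$$
*Then $|\langle b,a_\alpha\rangle|\le5\sigma\rho_\alpha(x)$ for every $\alpha$.*

*Proof.* Fix $y$ and $j$. Put $W_l=\langle v,G_l(y)\rangle$ and $R_l=\sigma(1+m_l(y,x))$. We compare $\langle b,G_j(y)\rangle$ with
$$\Sigma=\sum_{l=1}^j\chi(W_{l-1},R_{l-1})(W_l-W_{l-1}).$$

Both partial derivatives of $\chi$ are bounded in absolute value by $1/R$. Suppose $\alpha\in E_l$ and $\varphi_\alpha(y)>0$. By (6), the factor $\chi$ in $b_\alpha$ differs from $\chi(W_{l-1},R_{l-1})$ by at most $\eta_l(|v|+|x_{<l}|)$. Also $M^{-1/2}\sum_{\alpha\in E_l}\varphi_\alpha(y)|v_\alpha|\le1$. Hence
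$$|\langle b,G_j(y)\rangle-\Sigma|\le\sum_l\eta_l(\sqrt M+|x_{<l}|)\le1+Z(x).$$

To bound $\Sigma$, let $F(w,R)=R\arctan(w/R)$. For $R\ge1$,
$$F_w=\chi,\qquad|F_{ww}|\le1,\qquad|F_R|\le\pi/2,\qquad|F|\le\pi R/2 .$$
Telescope $F(W_l,R_l)$, changing first $w$ and then $R$ at each step. Since $W_0=0$ and $R_l$ is nondecreasing,
$$|\Sigma|\le\pi R_j+\tfrac12\sum_l(W_l-W_{l-1})^2\le\pi R_j+\frac{|v|^2}{2M}\le\pi R_j+\tfrac12 .$$
Therefore $|\langle b,G_j(y)\rangle|\le5\sigma(1+m_j(y,x)+Z(x))$. For $\alpha\in E_j$, take $y=y_\alpha$. ∎

### 4.3. An $L^1$ logarithmic Sobolev inequality

Write $\operatorname{Ent}f=\int f\ln f\,d\gamma-\int f\,d\gamma\,\ln\int f\,d\gamma$.

**Proposition 7.** *If $f$ is Lipschitz and $1\le f\le B$, then $\operatorname{Ent}f\le250\,V(f)$.*

*Proof.* Let $\tau=1-e^{-2t}$, and let
$$Q_tf(x)=\int f(e^{-t}x+\sqrt\tau\,x')\,d\gamma(x')$$
be the Ornstein–Uhlenbeck semigroup. For $t>0$, put $g=Q_tf$ and $v=\nabla\ln g$. Let $q$ be the Lebesgue density of $g\gamma$, and set
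$$I(t)=\int|v|^2q\,dx,\qquad H(t)=\sum_\alpha\int|\nabla v_\alpha|^2q\,dx .$$
We use the following standard facts from the Bakry–Émery calculus [BGL]:
$$\operatorname{Ent}f=\int_0^\infty I\,dt,\qquad I'=-2I-2H,\qquad\nabla g=e^{-t}Q_t\nabla f,\qquad|\nabla g|\le \frac B{\sqrt{2t}}.$$
Since $\tau\le2t$ and $I$ is nonincreasing, they imply
$$\int_0^\infty\tau H\,dt\le\int_0^\infty(-tI')\,dt\le\operatorname{Ent}f. \tag{8}$$
The density $q$ is a mixture of Gaussians of covariance $\tau\,\mathrm{Id}$. So $q(x)e^{|x|^2/2\tau}$ is log-convex, that is,
$$\nabla^2\ln q\ge-\tau^{-1}\mathrm{Id}. \tag{9}$$

**Small times.** Let $t_0=1/(2B^2)$. As $g\ge1$, we have $|v|\le B/\sqrt{2t}$. Hence
$$I(t)=\int|v||\nabla g|\,d\gamma\le \frac{B}{\sqrt{2t}}\,V(f),\qquad\text{and so}\qquad\int_0^{t_0}I\,dt\le V(f). \tag{10}$$

**Large times.** For $t\ge t_0$ we have $|v|^2\le B^4=M$. Let $b(x)$ be the vector of Lemma 6 for $x$, $v(x)$ and $\sigma=4/\sqrt\tau$. We split
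$$I=\int\langle v,b\rangle q+\int\langle v,v-b\rangle q .$$

For the first term, (7) gives $Q_t\rho_\alpha\le\rho_\alpha+3\le4\rho_\alpha$. By Lemma 6 and the symmetry of $Q_t$,
$$\int\langle v,b\rangle q=e^{-t}\sum_\alpha\int Q_t(\partial_\alpha f)\,\langle a_\alpha,b\rangle\,d\gamma\le\frac{80e^{-t}}{\sqrt\tau}\,V(f). \tag{11}$$

For the second term, let
$$\zeta_\alpha=\langle\nabla\ln q,a_\alpha^-\rangle=\langle v-x,a_\alpha^-\rangle .$$
For $\alpha\in E_j$ and $m=m_{j-1}(y_\alpha,x)$, we have
$$|\langle v,a_\alpha^-\rangle|\le|\zeta_\alpha|+m\le(1+m)\sqrt{1+\zeta_\alpha^2}.$$
Since $1-\chi(w,R)\le w^2/R^2$, it follows that
$$\langle v,v-b\rangle\le\frac\tau{16}\sum_\alpha v_\alpha^2(1+\zeta_\alpha^2).$$

Now integrate by parts in the direction $a=a_\alpha^-$. This is legitimate because $v$ and its derivatives are bounded and $q$ has Gaussian decay. Using $|a|\le1$ and (9),
$$\begin{aligned}\int v_\alpha^2\zeta_\alpha^2q&=-\int\Big(2v_\alpha\zeta_\alpha\langle\nabla v_\alpha,a\rangle+v_\alpha^2\langle\nabla\zeta_\alpha,a\rangle\Big)q\\&\le\frac12\int v_\alpha^2\zeta_\alpha^2q+2\int|\nabla v_\alpha|^2q+\frac1\tau\int v_\alpha^2q .\end{aligned}$$
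Summing over $\alpha$ gives $\sum_\alpha\int v_\alpha^2\zeta_\alpha^2q\le4H+2I/\tau$. Therefore
$$\int\langle v,v-b\rangle q\le\frac{3I+4\tau H}{16}. \tag{12}$$

Integrate (11) and (12) over $t\ge t_0$, and add (10). Using (8) and $\int_0^\infty e^{-t}\tau^{-1/2}dt=\pi/2$, we obtain
$$\operatorname{Ent}f\le(1+40\pi)V(f)+\tfrac7{16}\operatorname{Ent}f .$$
The claim follows. ∎

### 4.4. Proof of Theorem 2(a)

**Small sets have large perimeter.** Let $0<s=\gamma(A)\le1/k$. We claim that
$$P(A)\ge c\,s\ln k. \tag{13}$$
Since $\operatorname{lip}f\ge|\nabla f|$, the Gaussian isoperimetric inequality [BGL] gives $P(A)\ge c\,s\sqrt{\ln(1/s)}$. This proves (13) if $k<16$. By the choice of $B$, it also proves (13) if $s<1/(B-1)$.

In the remaining case, take Lipschitz functions $0\le f_n\le1$ with $f_n\to1_A$ in $L^1$ and $V(f_n)\to P(A)$. Apply Proposition 7 to $1+f_n/s$ and pass to the limit:
$$250\,\frac{P(A)}s\ge(1+s)\ln\Big(1+\frac1s\Big)-2\ln2\ge\ln\frac k4\ge\frac12\ln k .$$
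This proves (13).

Among $k$ disjoint sets, one has measure at most $1/k$. Hence $h_k\ge c\ln k$. By (5), also $p\Lambda_{k,p}^{1/p}\ge\Lambda_{k,1}\ge h_k$.

**A sphere of functions with bounded energy.** For $y\in S^{k-1}$, put
$$u_y=\sum_{\alpha\in E_M}\big(\varphi_\alpha(y)^2-\varphi_\alpha(-y)^2\big)\,\xi_\alpha . \tag{14}$$
The map $y\mapsto u_y$ is odd and continuous, and each $u_y$ is linear.

By (6), the projection of $\nabla u_y$ onto the levels below $M$ is within $2\eta_M$ of $G_{M-1}(y)-G_{M-1}(-y)$. The vectors $G_{M-1}(\pm y)$ are orthogonal, since no $\varphi_\alpha$ is positive at two antipodal points. Hence
$$|\nabla u_y|\ge\sqrt{2(1-1/M)}-2\eta_M\ge1 .$$
So $u_y$ is a centred Gaussian variable of variance at least $1$. In particular $\|u_y\|_1\ge\sqrt{2/\pi}$ and $\|u_y\|_p\ge c\sqrt p$.

The absolute values of the coefficients in (14) sum to at most $2$. By (7) and Gaussian concentration,
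$$\|\operatorname{lip}u_y\|_p\le2\max_\alpha\|\rho_\alpha\|_p\le C\sqrt p .$$
Testing with $\{u_y/\|u_y\|_p:y\in S^{k-1}\}$ gives $\lambda_{k,p}^{1/p}\le C$. ∎

### 4.5. Proof of Theorem 2(b)

**A weighted graph.** Let $\mu$ be the density of $\gamma$ in the coordinates $\xi$. The hyperplanes $\{\xi_\alpha=i/n\}$, for $\alpha\in E$ and $|i|\le n^2$, cut $X$ into finitely many cells. Let $\Gamma_n$ be the connected graph whose vertices are these cells, with vertex measure $\gamma$. If two cells share a facet $F\subset\{\xi_\alpha=i/n\}$, join them by an edge of weight $\int_F\rho_\alpha\,\mu$, computed in the coordinates $\xi$.

Let $A$ be a union of cells. Mollifying $1_A$ in the coordinates $\xi$ shows that $P(A)$ is at most the cut weight of $A$. By (13), $h_k(\Gamma_n)\ge c\ln k$.

Let
$$s_n(r)=\frac1n\sum_{|i|\le n^2}\Big(1_{\{r>i/n\}}-\frac12\Big).$$
The function $s_n(\xi_\alpha)$ is constant on cells and tends to $\xi_\alpha$ in $L^1(\gamma)$. Its graph energy $\mathcal E_1$ is the Riemann sum
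$$\frac1n\sum_{|i|\le n^2}\int_{\{\xi_\alpha=i/n\}}\rho_\alpha\,\mu\ \longrightarrow\ \int\rho_\alpha\,d\gamma\le4 .$$
Replacing $\xi_\alpha$ by $s_n(\xi_\alpha)$ in (14), we get $\limsup_n\lambda_{k,1}(\Gamma_n)\le8\sqrt{\pi/2}$. So for large $n$, the graph $\Gamma=\Gamma_n$ satisfies $h_k\ge c\,(\ln k)\lambda_{k,1}$.

**A simple graph.** Perturb and rescale the edge weights of $\Gamma$ so that they are positive integers. This changes $h_k/\lambda_{k,1}$ by an arbitrarily small amount. Replace each vertex $z$ by a clique on $\lceil N\sqrt{\gamma(z)}\,\rceil$ vertices. Replace each edge of weight $w$ by $w$ distinct edges between the corresponding cliques.

As $N\to\infty$, the clique of $z$ has degree measure $(1+o(1))N^2\gamma(z)$. A set that splits a clique has Cheeger ratio at least $c_\Gamma/N$, whereas unions of cliques have ratio $O(N^{-2})$. Hence $N^2h_k\to h_k(\Gamma)$. Testing with functions that are constant on cliques gives $\limsup N^2\lambda_{k,1}\le\lambda_{k,1}(\Gamma)$. Take $N$ large. ∎

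### 4.6. Proof of Theorem 2(c)

On $[0,1]$ with Lebesgue measure, put $P(A)=1$ if $0<|A|<1$, and $P(A)=0$ otherwise. This perimeter satisfies (P), and $h_k=k$. The energy $\mathcal E_1$ is the essential oscillation.

For $y\in S^{k-1}$, divide $[0,1]$ into consecutive intervals of lengths $y_1^2,\dots,y_k^2$. Let $u_y=\operatorname{sgn}y_j$ on the $j$-th interval. This family is odd and continuous in $L^1$, with $\|u_y\|_1=1$ and $\mathcal E_1(u_y)\le2$. Hence $\lambda_{k,1}\le2$. ∎

## 5. What remains open

For normalized graphs with $1<p<2$, Theorem 1 gives the correct power of $\lambda_{k,p}$, but I do not know the optimal power of $\ln k$. For $p\ge2$ on such graphs, the $\sqrt{\ln k}$ bound that follows from [Li] and [Z] is better than ours. In setting (P), the optimal constant lies between $k/2$ and $60k(1+\ln k)$.
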